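\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\KM}{K^{\mathrm M}_*}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}

\title[Milnor rings of curves over finite fields]
{Function fields of curves over finite fields are not determined by their
Milnor $K$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be the function field of a curve over $\F_q$.  We show that the
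Milnor $K$-ring of $K$ need not determine $K$.  This decides a question of
Cadoret and Pirutka in the last remaining case among finitely generated
fields of positive characteristic.  We classify the Milnor rings of all
function fields of curves over $\F_2$: the wild kernel, a finite abelian
group, is a complete invariant.  The same classification holds over any
$\F_q$ for the fields whose wild kernel has order prime to $q^2-1$.  In
every characteristic this gives arbitrarily large families of nonisomorphic
elliptic function fields with isomorphic Milnor rings.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Milnor ring} $\KM(K)$ of a field $K$ is the tensor algebra of
$K^\times$ modulo the relations
\[
 \{x,1-x\}=0\qquad(x\in K\setminus\{0,1\}).
\]
Its part of degree one is $K^\times$ and its part of degree two is $K_2K$.
Isomorphisms of Milnor rings are always understood to be graded.

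Cadoret and Pirutka asked whether $\KM(K)$ determines $K$ up to isomorphism
\cite[Question~1]{CP}.  Bogomolov and Tschinkel \cite{BT} had shown that it
does for function fields of dimension at least two over algebraically closed
fields of characteristic zero.  Cadoret and Pirutka proved the same over all
algebraically closed fields and all finite fields, and Topaz \cite{Topaz}
treated all finitely generated fields of absolute transcendence degree at
least two.  A finite field is determined by the order of its multiplicative
group.  Among finitely generated fields of positive characteristic, these
results leave only the function fields of curves over finite fields.  Their
proofs recover algebraic dependence, which gives no information on a curve.

Coarser invariants of global fields are known to be flexible.  Nonisomorphic
global fields can have isomorphic Witt rings \cite{PSCL}, or equivalent
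Hilbert symbols of one fixed prime degree \cite{Czogala}, and nonisomorphic
number fields can have isomorphic two-step nilpotent Galois groups
\cite{KP}.  The integral Milnor ring of a curve presents two further
difficulties.  A single isomorphism of multiplicative groups has to serve
all primes at once.  Moreover, in positive genus $K_2K$ always contains a
nonzero subgroup that no local symbol detects, the \emph{wild kernel}.

Here we show that the answer for curves is negative.  We prove that the wild
kernel is the only invariant of the Milnor ring for every curve over $\F_2$,
and for every curve over $\F_q$ whose wild kernel has order prime to $q^2-1$.
The main point is that a place $v$ splits into independent pieces
$(v,\ell)$, one for each prime $\ell$ dividing the order of its residue
group.  We exchange these pieces separately for each $\ell$, and we use
auxiliary places to correct symbols by arbitrary elements of the wild kernel.

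The method of matching places back and forth by Chebotarev's theorem is taken
from \cite{PSCL} and \cite{KP}.  The link between the wild kernel and
unramified extensions goes back to Tate \cite{Tate} and Keune \cite{Keune}.
Proposition~\ref{prop:wild} is related to Lenstra's theorem that $K_2$ of a
global field consists of symbols \cite{Lenstra}.

Section~\ref{sec:explicit} gives an explicit pair of fields and states the
classification.  Section~\ref{sec:places} constructs places and functions
with prescribed symbols.  Section~\ref{sec:criterion} turns this into a
finite criterion for isomorphism and proves the classification.  More
examples appear in Section~\ref{sec:further}.

\section{An explicit pair of fields}\label{sec:explicit}

Throughout, $K$ and $L$ are the function fields of smooth, projective,
geometrically connected curves $X$ and $Y$ over $\F_q$, of characteristic
$p$.  Taking the same $q$ loses nothing, since $\F_q^\times$ is the torsion
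subgroup of $K^\times$.  Let $J$ be the Jacobian of $X$, let $F$ be its
Frobenius endomorphism, and let $P_K(T)$ be the numerator of the zeta
function of $X$.  Put
\[
 W(K)=\{a\in J(\Fbar):qF(a)=a\}.
\]
This group has order $P_K(q)$, which is prime to $p$.  By a theorem of Tate,
recalled below, it is isomorphic to the wild kernel.  We call $K$
\emph{admissible} if
\[
 q=2\qquad\text{or}\qquad\gcd\bigl(P_K(q),q^2-1\bigr)=1.
\]

Consider the elliptic curves
\[
 E_1:y^2=x^3+x+6,\qquad E_2:y^2=x^3+8x+3
\]
over $\F_{13}$.  The two cubics take the following values.
{\small
\[
\begin{array}{c|rrrrrrrrrrrrr}
x&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
x^3+x+6&6&8&3&10&9&6&7&5&6&3&2&9&4\\
x^3+8x+3&3&12&1&2&8&12&7&12&7&11&4&5&7
\end{array}
\]
}
The nonzero squares are $1,3,4,9,10,12$, and six entries of each row are
among them.  Each curve therefore has $13$ points, so $P(T)=1-T+13T^2$ and
\[
 P(13)=2185=5\cdot19\cdot23.
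\]
Both function fields are admissible, and both have $W\cong\Z/2185$.  They
are not isomorphic, because $j(E_1)=9$ and $j(E_2)=2$.

\begin{theorem}\label{thm:main}
If $K$ and $L$ are admissible, then
\[
 \KM(K)\cong\KM(L)\quad\Longleftrightarrow\quad W(K)\cong W(L).
\]
When these conditions hold, there are $2^{\aleph_0}$ isomorphisms between
the two rings.
\end{theorem}

The proof is completed in Section~\ref{sec:criterion}.  For the curves above
the theorem gives
\[
 \KM\bigl(\F_{13}(E_1)\bigr)\cong\KM\bigl(\F_{13}(E_2)\bigr),
 \qquad \F_{13}(E_1)\not\cong\F_{13}(E_2).
\]

\section{A general construction of places and symbols}\label{sec:places}

From now on $K$ and $L$ are admissible, and notation introduced for one is
used for both.  For an abelian group $A$ we write $A/n=A\otimes\Z/n$, and
$A_\ell$ denotes the $\ell$-primary part.  A place $v$ has residue field
$\kappa(v)$ of order $q_v$, and tame symbol
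\[
 \partial_v\{a,b\}=(-1)^{v(a)v(b)}a^{v(b)}b^{-v(a)}\in\kappa(v)^\times.
\]

We use two standard facts; see \cite{BassTate,CW,Tate} and
\cite[Chapter~VI]{Weibel}.  First, there is an exact sequence
\begin{equation}\label{eq:moore}
 0\longrightarrow W(K)\longrightarrow K_2K
 \xrightarrow{\ (\partial_v)\ }\bigoplus_v\kappa(v)^\times
 \longrightarrow\F_q^\times\longrightarrow0,
\end{equation}
where the last map is the product of the norms.  In particular $K_2K$ is a
torsion group.  Second, let $\ell\ne p$ and let $U\subseteq X$ be nonempty
and open.  The elements of $(K_2K)_\ell$ with trivial tame symbols on $U$
form the \'etale cohomology group $H^2(U,\Z_\ell(2))$.  Up to universal
signs, symbols of units correspond to cup products and tame symbols to
residues.  For $U=X$ this group is $T_\ell J/(1-qF)\cong W(K)_\ell$.

\subsection*{Primary places}
A \emph{primary place} is a pair $\fv=(v,\ell)$, where $\ell$ is a prime
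dividing $q_v-1$.  Its \emph{level} $n$ is the largest power of $\ell$
dividing $q_v-1$.  When a primary place is selected, we also choose an
$\F_q$-embedding $\kappa(v)\to\Fbar$, which identifies
$\kappa(v)^\times_\ell$ with $\mu_n\subset\Fbar$.  The $\ell$-primary
component of $\partial_v$ is then a map $\partial_\fv:K_2K\to\mu_n$.  It
defines a nondegenerate pairing on
\[
 A_\fv=K_v^\times/n.
\]
We say that $x$ is \emph{unramified} at $\fv$ if $n\mid v(x)$.  In that case
we put $\rho_\fv(x)=\partial_\fv\{x,\pi\}$, where $\pi$ is any uniformizer.
Two unramified elements have trivial symbol at $\fv$.

A subgroup of $K^\times$ is called \emph{pure} if it is finitely generated
and the quotient is torsion-free.  A pure subgroup contains $\F_q^\times$.
Since groups of $S$-units are pure, every finitely generated subgroup has
finite index in a pure one.

Let $M$ be a finite set of primes.  A place $w$ is \emph{$M$-neutral} if no
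prime of $M$ divides $(q_w-1)/(q-1)$.  For $\ell\in M$, the pair $(w,\ell)$
is then either not a primary place or has level dividing $q-1$.

\begin{lemma}\label{lem:approx}
Let $\Sigma$ be a finite set of places of $L$, and let
$V_w\subseteq L_w^\times$ be nonempty open sets for $w\in\Sigma$.  There is
$u\in L^\times$ lying in every $V_w$ whose zeros and poles outside $\Sigma$
are $M$-neutral.
\end{lemma}

\begin{proof}
Choose $u_0$ in every $V_w$ by weak approximation.  Take a modulus
$\mathfrak m$ supported on $\Sigma$ such that multiplication by elements
$\equiv1\bmod\mathfrak m$ keeps $u_0$ in these sets.  For a suitable $N_0$,
all places of degree $\equiv1\bmod N_0$ are $M$-neutral.  Every ray class
modulo $\mathfrak m$ of large degree contains a place, and the classes of
large degree $\equiv1\bmod N_0$ generate the ray class group.  The part of
the divisor of $u_0$ outside $\Sigma$ is thus equivalent modulo $\mathfrak m$
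to a divisor supported on $M$-neutral places.
\end{proof}

The next lemma deals with all primes outside $M$ at once.

\begin{lemma}\label{lem:clean}
Suppose that $M$ contains the prime divisors of $q-1$, and let $N\geq1$ have
all its prime divisors in $M$.  Let $y_0\in L^\times$, and let $\Sigma$ be a
finite set of places.  There is an element
\[
 y=y_0^{\,e}u^N,\qquad e\equiv1\pmod N,
\]
with $u$ supported on $M$-neutral places outside $\Sigma$, such that for
every prime $\ell\notin M$:
\begin{enumerate}
\item $y$ is unramified at every primary place $(w,\ell)$;
\item $\ell\nmid w(y)$ for some place $w\notin\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $\Sigma$ to contain the support of $y_0$.  Choose $e\equiv1\bmod N$
divisible by the prime-to-$M$ part of $q_w-1$ for all $w\in\Sigma$.  Then
$y_0^e$ satisfies (1).

Let $\ell_0\notin M$ be prime, and put $M'=M\cup\{\ell_0\}$.
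Lemma~\ref{lem:approx} gives an element $a$ with a simple zero, supported on
$M'$-neutral places outside any given finite set.  Let $f$ be the product,
over the support of $a$, of the prime-to-$M'$ parts of $q_w-1$.  Then
$a^{fN}$ satisfies (1) and has a zero of order $fN$, which is prime to
$\ell_0$.

Multiplying $y_0^e$ by one such element gives (2) for all primes except the
finitely many that divide $fN$.  For each of those outside $M$, multiply by
another such element, keeping all supports disjoint.
\end{proof}

\subsection*{The type of a primary place}
Let $\ell\nmid p(q-1)$, and let $n$ be a power of $\ell$.  Since
$H^3(X,\Z_\ell(2))=\Z_\ell/(q-1)=0$, we have
$W(K)/n=H^2(X,\mu_n^{\otimes2})$.  Poincar\'e duality
\cite[Chapter~II]{Milne} gives a perfect pairing
\[
 \langle\ ,\ \rangle:B_n(K)\times W(K)/n\longrightarrow\Z/n,
 \qquad B_n(K)=H^1(X,\mu_n^{\otimes-1}).
\]
Suppose that $\fv=(v,\ell)$ has level $n$, and let $\xi\in\mu_n$.  By
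\eqref{eq:moore} there is $\alpha\in(K_2K)_\ell$ with tame symbol $\xi$ at
$v$ and trivial tame symbols elsewhere.  Then $n\alpha\in W(K)$, and we
obtain a homomorphism
\[
 \omega_\fv:\mu_n\longrightarrow W(K)/n,\qquad \xi\longmapsto n\alpha.
\]
The residue of $\alpha$ in $H^1(\kappa(v),\Z_\ell(1))$ is the Bockstein of
$\xi\in H^0(\kappa(v),\mu_n)$.  By the compatibility of the localization and
Bockstein sequences, $\omega_\fv(\xi)$ is therefore the Gysin image of $\xi$,
up to a universal sign.  The projection formula gives
\begin{equation}\label{eq:gysin}
 \langle b,\omega_\fv(\xi)\rangle=\pm\,b(\Frob_v)(\xi)
 \qquad(b\in B_n(K)).
\end{equation}
If instead $\ell\mid q-1$, then $W(K)_\ell=0$ by admissibility, and we put
$\omega_\fv=0$.  The \emph{type} of $\fv$ on a subgroup $\Gamma$ unramified
at $\fv$ is the pair $(\rho_\fv|_\Gamma,\omega_\fv)$.

The case $(q,\ell)=(2,3)$ will be called \emph{exceptional}.  There the
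$\{3\}$-neutral places are those of odd degree, and we identify
$\mu_3^{\otimes2}$ with $\Z/3$ by $\zeta\otimes\zeta\mapsto1$ for
$\zeta\ne1$.  Then $B_3(K)$ becomes
\[
 \Sel(K)=H^1(X,\mu_3)=\{x\in K^\times/3:3\mid v(x)\text{ for all }v\}.
\]
Thus $\Sel(K)$ is dual to $W(K)/3$.  If $x$ represents an element of
$\Sel(K)$ and is unramified at $\fv$, then \eqref{eq:gysin} reads
\begin{equation}\label{eq:relation}
 \langle x,\omega_\fv(\xi)\rangle
 =\pm\,\rho_\fv(x)^{(q_v-1)/3}\otimes\xi^{n/3}.
\end{equation}
A pure subgroup is \emph{full} if $q>2$, or if $q=2$ and it contains
representatives of all elements of $\Sel$.  We now show that there are no
further restrictions on types.

\begin{proposition}\label{prop:types}
Let $\Delta\subset L^\times$ be full, and let $n>1$ be the $\ell$-part of
$q^d-1$.  Let $\rho:\Delta\to\mu_n$ and $\omega:\mu_n\to W(L)/n$ be
homomorphisms, where $\rho$ sends each constant to its $\ell$-primary
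component.  In the exceptional case assume that $(\rho,\omega)$ satisfies
\eqref{eq:relation} with $q^d$ in place of $q_v$.  Then infinitely many
primary places $(w,\ell)$ have $q_w\equiv q^d\pmod{n^2}$ and type
$(\rho,\omega)$ on $\Delta$.
\end{proposition}

\begin{proof}
Put $B=B_n(L)$ if $\ell\nmid q-1$, and $B=0$ otherwise.  Let $G$ and
$\overline G$ be the absolute Galois groups of $L(\mu_n)$ and $L\Fbar$.
Evaluation of cohomology classes gives a homomorphism
\[
 \mathrm{ev}:G\longrightarrow
 \Hom(\Delta,\mu_n)\times\Hom(B,\mu_n^{\otimes-1}).
\]
The first coordinate of $\mathrm{ev}(\Frob_w)$ is
$\rho_\fw^{(q_w-1)/n}$, and the second determines $\omega_\fw$ by
\eqref{eq:gysin}.  The integer $(q^d-1)/n$ is prime to $\ell$.  By
Chebotarev's theorem it suffices to find $\sigma\in G$ that induces the
$q^d$-th power map on $\Fbar$ and whose image under $\mathrm{ev}$ is the pair
corresponding to $(\rho,\omega)$.

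The elements inducing that power map form a coset of $\overline G$.  All of
them give the required values on $\F_q^\times$.  In the exceptional case, the
two coordinates of each of their images agree on $\Sel(L)$, and by hypothesis
the same holds for the target.  It remains to compute
$\mathrm{ev}(\overline G)$.

After choosing a generator of $\mu_n$, we may regard
$\Delta/\F_q^\times\Delta^n$ and $B$ as groups of characters of
$\overline G$.  The first embeds because $\Delta$ is pure and an element of
$L^\times$ that is an $n$-th power in $L\Fbar$ lies in
$\F_q^\times L^{\times n}$.  The second embeds because
$H^1(\F_q,\mu_n^{\otimes-1})=0$ for $\ell\nmid q-1$.  The group
$\mathrm{ev}(\overline G)$ consists of the pairs that are trivial on
constants and agree on the intersection of these two character groups.

Frobenius acts on the two groups by the mutually inverse scalars $q^{\pm1}$.
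Their intersection is therefore killed by $q^2-1$.  By admissibility it is
zero outside the exceptional case.  In the exceptional case it lies in
$B[3]=\Sel(L)$, and it equals $\Sel(L)$ because $\Delta$ is full.  In both
cases the target lies in the image of the coset.
\end{proof}

\subsection*{Corrections inside the wild kernel}
Suppose for the moment that $q=2$, and let $R$ be a finite set of places of
odd degree.  The cohomology of their residue fields with coefficients in
$\mu_3$ vanishes.  Hence
\[
 H^2(Y\setminus R,\Z/3)=W(L)/3,\qquad
 H^1_c(Y\setminus R,\mu_3)=\Sel(L).
\]
Write $\tilde x$ for the compactly supported class of $x\in\Sel(L)$.  If
$a,b\in L^\times$ are supported in $R$, then the $3$-primary component
$\{a,b\}_3$ lies in $W(L)$, and
\begin{equation}\label{eq:triple}
 \langle x,\{a,b\}_3\rangle=\pm\,\tilde x\cup a\cup b
 \in H^3_c(Y\setminus R,\mu_3)=\Z/3.
\end{equation}
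By Lemma~\ref{lem:approx}, every element of $\Sel(L)$ has a representative
supported on places of odd degree.

\begin{lemma}\label{lem:alternating}
Let $q=2$, and let $\Sigma$ be a nonempty finite set of places of $L$.  There
is a finite set $R$ of places of odd degree, disjoint from $\Sigma$, with the
following property.  Every alternating form on $\Sel(L)$ equals
$(x,x')\mapsto\tilde x\cup x'\cup z$ for some
$z\in H^1(Y\setminus R,\mu_3)$ that vanishes at all points of $\Sigma$.
\end{lemma}

\begin{proof}
Put $U=Y\setminus\Sigma$.  By duality, the annihilator in
$H^2_c(Y\setminus R,\Z/3)$ of the allowed classes $z$ is the image of the
Gysin maps at $\Sigma$.  This is the kernel of restriction to the relative
group $H^2(U,R;\Z/3)$.  We must therefore choose $R$ so that
\[
 \textstyle\bigwedge^2\Sel(L)\longrightarrow H^2(U,R;\Z/3),
 \qquad x\wedge x'\longmapsto\tilde x\cup x',
\]
is injective.

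Let $\pi=\pi_1(U)$.  Let $D=\pi/\pi_0$ be the Galois group of the extension
generated by $\mu_3$ and the cube roots of $\Sel(L)$.  Then
$D=D_0\rtimes\Z/2$, where $\Z/2$ inverts $D_0=\Hom(\Sel(L),\mu_3)$.  Every
element of $D\setminus D_0$ is an involution, so $\tau^2\in\pi_0$ whenever
$\tau\in\pi$ has odd degree.  Represent a basis of $\Sel(L)$ by cocycles
$x_i$ on $D$, and a nonzero element of $\bigwedge^2\Sel(L)$ by the cocycle
$a=\sum_{i<j}a_{ij}\,x_i\cup x_j$.

An affine curve is a $K(\pi,1)$, so relative cohomology is computed by the
cone of restriction from cochains on $\pi$ to cochains on the Galois groups
$G_v$ of $\kappa(v)$, $v\in R$.  Write $x_i|_{G_v}=dm_{i,v}$.  If the
relative class of $a$ vanishes, there is a continuous map $g:\pi\to\Z/3$ with
\[
 dg=a,\qquad g|_{G_v}=\pm\sum_{i<j}a_{ij}\,m_{i,v}\cup x_j\quad(v\in R).
\]
Since $x_j$ vanishes on $\pi_0$, this forces $g(\Frob_v^2)=0$ for all
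$v\in R$.

Now let $g$ be any solution of $dg=a$.  For $\tau\in\pi$ and $\nu\in\pi_0$ we
have $g(\tau\nu)=g(\tau)+g(\nu)=g(\nu\tau)$.  Thus $g|_{\pi_0}$ is a
conjugation-invariant homomorphism.  It is nonzero, since otherwise $a$ would
be a coboundary on the abelian group $D_0$, where it is not symmetric.  For
$\tau$ of odd degree,
\[
 g\bigl((\tau\nu)^2\bigr)=g(\tau^2)+2g(\nu).
\]
By Chebotarev's theorem, some place $v\notin\Sigma$ of odd degree has
$g(\Frob_v^2)\ne0$.  There are finitely many pairs $(a,g)$, because
$\Hom(\pi,\Z/3)$ is finite.  Put one such place into $R$ for each pair.
\end{proof}

\begin{proposition}\label{prop:wild}
Let $\Delta\subset L^\times$ be full, let $\Sigma$ be a finite set of places,
and let $\varphi:\Delta\to W(L)$ be a homomorphism.  There is $z\in L^\times$,
unramified at every primary place and congruent to $1$ at every place of
$\Sigma$, such that
\[
 \{\delta,z\}=\varphi(\delta)\qquad(\delta\in\Delta).
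\]
If $q=2$ and the form
$\overline\varphi(x,x')=\langle x',\varphi(x)\rangle$ on $\Sel(L)$ is
symmetric, then $z$ may be taken to be a cube.
\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is nonempty and contains the support of $\Delta$.
The realizable maps $\varphi$ form a group.  We may therefore assume that
$\varphi$ takes values in $W(L)_\ell\ne0$, so that $\ell\nmid p(q-1)$.  Choose
$d$ such that the $\ell$-part $n$ of $q^d-1$ kills $W(L)_\ell$.

Let $(\rho,\omega)$ be as in Proposition~\ref{prop:types}, and choose
$(w,\ell)$ of that type with $w\notin\Sigma$.  By Lemma~\ref{lem:approx},
choose $u\equiv1$ on $\Sigma$ with $w(u)=1$ and with all other zeros and
poles $\{\ell\}$-neutral.  The element $\{\delta,u\}_\ell$ has tame symbol
$\rho(\delta)$ at $w$ and trivial tame symbols elsewhere.  Hence
\[
 n\{\delta,u\}_\ell=\omega(\rho(\delta)).
\]
Take $e\equiv1\bmod n$ divisible by the prime-to-$\ell$ parts of the
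following integers: $3$, the order of the finite group $\{\Delta,u\}$, and
$q_{w'}-1$ for $w'$ in the support of $u$.  Then $z=u^{ne}$ is a cube, is
everywhere unramified, and realizes $\omega\circ\rho$.  Outside the
exceptional case these maps generate $\Hom(\Delta,W(L)_\ell)$, and we are
done.

In the exceptional case identify $\mu_n$ with $\Z/n$.  Put
\[
 C=\Hom(\Delta,\Z/n),\qquad W=W(L)_3,\qquad V=\Hom(\Sel(L),\Z/3).
\]
Both $C$ and $W$ surject onto $V$.  Up to a fixed sign, we have realized
$\rho\otimes\omega\in C\otimes W$ for every $(\rho,\omega)$ in the fibre
product $C\times_VW$.  Polarizing with pairs $(\rho',0)$ and $(0,\omega')$
realizes the kernel of $C\otimes W\to V\otimes V$.  The tensors $t\otimes t$
with $t\in V$ span the symmetric tensors.  So every $\varphi$ with
$\overline\varphi$ symmetric is realized by a cube.

It remains to realize some $\varphi$ with any given alternating
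$\overline\varphi$.  Write representatives in $\Delta$ of a basis of
$\Sel(L)$ as $x_iu_i^3$, with $x_i$ supported on places of odd degree, and
add the supports of the $u_i$ to $\Sigma$.  Take a class $z$ from
Lemma~\ref{lem:alternating}.  By Lemma~\ref{lem:approx} it has a
representative $z\equiv1$ on $\Sigma$ supported on places of odd degree.
Then all $\{\delta,z\}_3$ and $\{u_i,z\}_3$ lie in $W$, so
\eqref{eq:triple} gives
\[
 \langle x',\{x_iu_i^3,z\}_3\rangle=\langle x',\{x_i,z\}_3\rangle
 =\pm\,\tilde x'\cup x_i\cup z.
\]
Finally replace $z$ by $z^e$, with $e\equiv1\bmod n$ chosen as above.
\end{proof}

\section{An isomorphism criterion}\label{sec:criterion}

For a finite set $S$ of primary places, let $K_2(K,S)$ be the group of
elements killed by $\partial_\fv$ for all $\fv\notin S$.  Put
$S_\ell=\{v:(v,\ell)\in S\}$.

Let $\ell\mid q-1$, and let $r$ be the $\ell$-part of $q-1$.  Suppose that
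$S_\ell$ contains a place of degree prime to $\ell$.  The class number
$P_K(1)\equiv P_K(q)\pmod\ell$ is prime to $\ell$, and hence so is the class
number of the ring of $S_\ell$-integers.  Therefore
\[
 H_\ell(S)=\{x\in K^\times/r:r\mid v(x)\text{ for all }v\notin S_\ell\}
\]
is the group of $S_\ell$-units modulo $r$-th powers, of order $r^{|S_\ell|}$.
By class field theory it embeds in
$V_\ell(S)=\prod_{v\in S_\ell}K_v^\times/r$, which has order
$r^{2|S_\ell|}$.  The latter group carries the nondegenerate pairing
\[
 (a,b)_S=\prod_{v\in S_\ell}
 \partial_{(v,\ell)}\{a,b\}^{(q_v-1)/(q-1)}\in\mu_r.
\]
By \eqref{eq:moore} and the count of orders, $H_\ell(S)$ is its own
annihilator.

A \emph{matching} between $K$ and $L$ consists of the following data:
\begin{itemize}
\item an isomorphism $\psi:\Gamma\to\Delta$ of full subgroups of $K^\times$
and $L^\times$ that fixes $\F_q^\times$;
\item a bijection $\fv=(v,\ell)\mapsto\fv'=(v',\ell)$ between finite sets $S$
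and $S'$ of primary places, with $q_{v'}\equiv q_v\pmod{n^2}$, where $n$ is
the level of $\fv$;
\item isomorphisms $t_\fv:A_\fv\to A_{\fv'}$ preserving the pairings;
\item an isomorphism $\theta:K_2(K,S)\to K_2(L,S')$.
\end{itemize}
They are subject to four conditions.
\begin{enumerate}
\item[(M1)] $\Gamma$ and $\Delta$ are unramified outside $S$ and $S'$, and
$t_\fv(\gamma)=\psi(\gamma)$ for $\gamma\in\Gamma$, $\fv\in S$.
\item[(M2)] $\partial_{\fv'}\theta=\partial_\fv$ for $\fv\in S$, and
$\theta\{\gamma_1,\gamma_2\}=\{\psi\gamma_1,\psi\gamma_2\}$ for
$\gamma_1,\gamma_2\in\Gamma$.
\item[(M3)] For $\ell\mid q-1$, both $S_\ell$ and $S'_\ell$ contain a place
of degree prime to $\ell$, and the map $t:V_\ell(S)\to V_\ell(S')$ induced by
the $t_\fv$ carries $H_\ell(S)$ onto $H_\ell(S')$.
\item[(M4)] If $q=2$, then $\psi$ carries $\Sel(K)$ onto $\Sel(L)$, and
$\langle\psi x,\theta\alpha\rangle=\langle x,\alpha\rangle$ for
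$x\in\Sel(K)$, $\alpha\in W(K)$.
\end{enumerate}
Condition (M2) implies $\theta W(K)=W(L)$.  The definition is symmetric in
$K$ and $L$.

\begin{theorem}\label{thm:criterion}
For every matching, $\psi$ extends in $2^{\aleph_0}$ ways to an isomorphism
$\KM(K)\to\KM(L)$.
\end{theorem}

\begin{proof}
\emph{Step 1: any primary place can be added to $S$.}
Let $\fv=(v,\ell)\notin S$ have level $n$.

Assume first that $\ell\nmid q-1$.  Apply Proposition~\ref{prop:types} with
$d=\deg v$ to the pair $(\rho_\fv\psi^{-1},\theta\omega_\fv)$.  In the
exceptional case its hypothesis follows from \eqref{eq:relation} and (M4).
We obtain $\fv'\notin S'$ of this type.  Let $t_\fv$ send a uniformizer to a
uniformizer and satisfy $\rho_{\fv'}t_\fv=\rho_\fv$ on units.  It preserves
the pairings, and (M1) holds.

Let $\xi$ generate $\mu_n$.  Choose $\ell$-primary elements $\alpha\in K_2K$
and $\alpha'\in K_2L$ whose only nontrivial tame symbols are $\xi$, at $v$
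and $v'$ respectively.  Since $\omega_{\fv'}=\theta\omega_\fv$, we may change
$\alpha'$ by an element of $W(L)_\ell$ so that $n\alpha'=\theta(n\alpha)$.
Then $\theta(\alpha)=\alpha'$ defines the required extension of $\theta$.

Now assume that $\ell\mid q-1$.  Here we follow the method of \cite{PSCL}.
Let $\widehat\Delta$ be a pure subgroup containing $\Delta$ and the
$S'_\ell$-units, so that $H_\ell(S')\subseteq\widehat\Delta/r$.  Extend the
character $t(h)\mapsto\rho_\fv(h)^{n/r}$ of $H_\ell(S')$ to a character
$\widehat\Delta/r\to\mu_r$.  On $\Delta$ it equals
$(\rho_\fv\psi^{-1})^{n/r}$, by (M1).  As $\Delta$ has a free complement in
$\widehat\Delta$, this character is $\rho^{n/r}$ for some
$\rho:\widehat\Delta\to\mu_n$ extending $\rho_\fv\psi^{-1}$.  Choose
$\fv'\notin S'$ of type $(\rho,0)$ on $\widehat\Delta$ by
Proposition~\ref{prop:types}, again with $d=\deg v$.

The relevant class numbers are prime to $\ell$.  So there is $a\in K^\times$
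with $v(a)\equiv1\pmod n$ that is a unit outside $S_\ell\cup\{v\}$, and
likewise $a'\in L^\times$.  For $h\in H_\ell(S)$, reciprocity gives
\[
 (h,a)_S=\rho_\fv(h)^{-(q_v-1)/(q-1)}=(t(h),a')_{S'}.
\]
Thus $t(a)/a'$ annihilates $H_\ell(S')$ and so belongs to it.  After
multiplying $a'$ by an $S'_\ell$-unit, we have $t(a)=a'$ in $V_\ell(S')$.
Define $t_\fv$ by $t_\fv(a)=a'$ and by $\rho_{\fv'}t_\fv=\rho_\fv$ on units.
The enlarged groups $H_\ell$ are generated by the old ones together with $a$
and $a'$, so (M3) persists.  Since $W(K)_\ell=W(L)_\ell=0$, the sequence
\eqref{eq:moore} identifies the $\ell$-primary parts of the two enlarged
groups $K_2(\,\cdot\,,\,\cdot\,)$ with the same group of tuples of roots of
unity.  This extends $\theta$.

\smallskip
\emph{Step 2: if $\Gamma\times\langle x\rangle$ is pure and $x\notin\Gamma$,
the matching extends to this group.}
By Step~1 we may assume that $x$ is unramified outside $S$.  Let $M$ be the
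set of primes occurring in $S$, and let $N$ be the product of the levels in
$S$.  By (M3), $q-1$ divides $N$.

For each $\ell\mid q-1$, the class of $x$ lies in $H_\ell(S)$.  By the
Chinese remainder theorem, choose $h\in L^\times$ representing its image in
$H_\ell(S')$ for all these $\ell$.  Let $\Sigma$ consist of the places
occurring in $S'$ and in the supports of $h$ and $\Delta$.  Fix an
$M$-neutral place $w_0\notin\Sigma$.  We seek $y_0=hu_0^{q-1}$ such that
\[
 y_0=t_\fv(x)\quad\text{in }A_{\fv'}\qquad(\fv\in S),
\]
and such that $y_0$ is unramified at the other primary places $(w,\ell)$ with
$w\in\Sigma$ and $\ell\in M$.  The element $h$ satisfies each of these
conditions up to a $(q-1)$-th power, and each map
$L_w^\times\to\prod_\ell A_{(w,\ell)}$ is surjective with open kernel.  So
Lemma~\ref{lem:approx} provides such a $u_0$, with $w_0(u_0)=1$ and with
$M$-neutral support outside $\Sigma$.  Then $y_0$ is unramified at every
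$(w,\ell)\notin S'$ with $\ell\in M$.

Apply Lemma~\ref{lem:clean} to $y_0$, $N$ and $\Sigma\cup\{w_0\}$.  The
resulting element $y$ is unramified outside $S'$ and equals $t_\fv(x)$ in
every $A_{\fv'}$.  Moreover, for every prime $\ell\nmid q-1$ there is a place
outside the support of $\Delta$ where the valuation of $y$ is prime to
$\ell$.  For $\ell\in M$ this place is $w_0$.

The element
\[
 \varphi(\psi\gamma)=\theta\{\gamma,x\}-\{\psi\gamma,y\}
 \qquad(\gamma\in\Gamma)
\]
has trivial tame symbols everywhere, so $\varphi$ maps $\Delta$ to $W(L)$.
Multiply $y$ by the element $z$ of Proposition~\ref{prop:wild}, chosen
congruent to $1$ on $\Sigma$ and on the support of $y$.  The properties in
the previous paragraph are kept, and now
$\theta\{\gamma,x\}=\{\psi\gamma,y\}$.  Put $\psi(x)=y$.  Condition (M2)
follows from skew-symmetry and $\{x,x\}=\{-1,x\}$.

We must still show that $\Delta\langle y\rangle$ is a direct product and is
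pure.  It suffices to check that $y\notin\Delta L^{\times\ell}$ for every
prime $\ell$.  For $\ell\nmid q-1$ this follows from the valuations just
mentioned.  Suppose that $\ell\mid q-1$ and that $y/\psi(\gamma)$ is an
$\ell$-th power.  Then $x/\gamma$ is an $\ell$-th power at the places of
$S_\ell$, and its other valuations are divisible by $\ell$.  Its $\ell$-th
root generates an unramified extension in which $S_\ell$ splits.  This
extension is trivial by class field theory, which contradicts the purity of
$\Gamma\times\langle x\rangle$.

\smallskip
\emph{Step 3: passage to the limit.}
Every element of $K^\times\setminus\Gamma$ lies in a pure group
$\Gamma\times\langle x\rangle$.  Enumerate $K^\times$ and $L^\times$, and
apply Step~2 alternately in the two directions.  The union of the maps $\psi$
is an isomorphism $K^\times\to L^\times$.  By (M2),
\[
 \sum_i\{a_i,b_i\}=0\quad\Longleftrightarrow\quad
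 \sum_i\{\psi a_i,\psi b_i\}=0.
\]
The relations of a Milnor ring are generated in degree two, so $\psi$ induces
a ring isomorphism.  Each use of Step~2 allows infinitely many values of $y$,
since $w_0$ can be taken outside any finite set.  This gives $2^{\aleph_0}$
isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Proposition~\ref{prop:types} every $\omega$ occurs for a suitable $\rho$.
Hence every element of $W(L)_\ell$ is divisible in $K_2L$ by all powers of
$\ell$.  No nonzero element of $\bigoplus_w\kappa(w)^\times$ is divisible by
all integers.  So
\[
 W(L)=\bigcap_{m\geq1}mK_2L,
\]
and the Milnor ring determines $W(L)$.

Conversely, let $\theta:W(K)\to W(L)$ be an isomorphism.  By
Theorem~\ref{thm:criterion} it suffices to construct a matching.

Suppose that $q>2$.  Choose places $v$ of $K$ and $v'$ of $L$ of the same
large degree $d\equiv1\pmod{q-1}$.  Put
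\[
 \Gamma=\Delta=\F_q^\times,\qquad S=\{(v,\ell):\ell\mid q-1\},\qquad
 S'=\{(v',\ell):\ell\mid q-1\}.
\]
Take the maps $t_\fv$ from an $\F_q$-isomorphism $K_v\cong L_{v'}$.  The
groups $H_\ell$ consist of constants, and symbols of constants vanish.  By
\eqref{eq:moore}, $K_2(K,S)=W(K)$ and $K_2(L,S')=W(L)$.  These data and
$\theta$ form a matching.

Suppose that $q=2$.  We take $S=S'=\varnothing$.  Represent a basis of
$\Sel(K)$ by elements $x_1,\dots,x_s$ supported on places of odd degree.
Apply Lemma~\ref{lem:clean} to each in turn, with $M=\{3\}$, $N=3$, and
$\Sigma$ containing the supports of the preceding ones.  The $x_i$ are now
everywhere unramified and still supported on places of odd degree.  They are
independent modulo cubes, and their divisors are independent modulo every
prime $\ell\ne3$.  They therefore form a basis of a full subgroup $\Gamma$.
In the same way construct $y_1,\dots,y_s\in L^\times$, starting from the
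basis of $\Sel(L)$ for which
$\langle y_i,\theta\alpha\rangle=\langle x_i,\alpha\rangle$.  The map
$\psi(x_i)=y_i$ satisfies all conditions, provided that the elements
\[
 \varepsilon_{ij}=\theta\{x_i,x_j\}-\{y_i,y_j\}\in W(L)
\]
vanish.  We arrange this by multiplying the $y_j$ by cubes.

By \eqref{eq:triple}, $b(i,j,k)=\langle y_k,\varepsilon_{ij}\rangle\in\Z/3$
is a difference of two triple cup products.  It is thus alternating in all
three indices.  Define symmetric matrices $c_1,\dots,c_s$ over $\Z/3$ as
follows.  Put $c_j(i,k)=0$ unless $i,j,k$ are distinct, and for $i<j<k$ put
\[
 c_i(j,k)=0,\qquad c_j(i,k)=b(i,j,k),\qquad c_k(i,j)=2b(i,j,k).
\]
Because $2=-1$ in $\Z/3$, we have $c_j(i,k)-c_i(j,k)=b(i,j,k)$ for all
$i,j,k$.  For $i<j$ choose $\eta_{ji}\in W(L)$ with
$\langle y_k,\eta_{ji}\rangle=c_i(j,k)$ for all $k$.  Put
$\eta_{ij}=\eta_{ji}+\varepsilon_{ij}$ and $\eta_{ii}=0$.  Then
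$\langle y_k,\eta_{ij}\rangle=c_j(i,k)$ for all indices.

For $j=1,\dots,s$ in turn, apply Proposition~\ref{prop:wild} to the current
basis and the map $\varphi_j(y_i)=\eta_{ij}$.  The form
$\overline\varphi_j=c_j$ is symmetric.  We obtain a cube $z_j$, congruent to
$1$ on the supports of all current $y_i$, and we replace $y_j$ by $y_jz_j$.
This preserves the classes modulo cubes and the independence of the divisors,
so the group remains full.  The total change in $\{y_i,y_j\}$ is
$\eta_{ij}-\eta_{ji}=\varepsilon_{ij}$.  We have obtained a matching.
\end{proof}

\section{Further examples}\label{sec:further}

The pair in Section~\ref{sec:explicit} belongs to a general family.

\begin{corollary}
Let $q\not\equiv2\pmod7$.  The function fields of all elliptic curves over
$\F_q$ with exactly $q$ rational points have isomorphic Milnor rings.  In
every positive characteristic there are arbitrarily large sets of pairwise
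nonisomorphic function fields with the same Milnor ring.
\end{corollary}

\begin{proof}
For such a curve $E$ we have $P(q)=q^3-q+1\equiv1\pmod{q^2-1}$, so its
function field is admissible.  If $W$ were not cyclic, then $F$ would act as
the scalar $q^{-1}$ on $E[\ell]$ for some prime $\ell\ne p$.  Taking the
trace and determinant gives $q\equiv2$ and $q^3\equiv1\pmod\ell$.  This
forces $\ell=7$, which is excluded.  Thus $W\cong\Z/(q^3-q+1)$, and
Theorem~\ref{thm:main} applies.

The number of these curves up to $\F_q$-isomorphism is the Kronecker class
number $H(1-4q)$ \cite{Schoof}.  By Siegel's theorem it is
$\gg_\epsilon q^{1/2-\epsilon}$.  The abstract function field determines $E$
up to the $\log_pq$ automorphisms of $\F_q$.  Now take $q=p^{6k}$ and let
$k\to\infty$.
\end{proof}

There are also examples over $\F_2$.  For $c\in\F_2$ let $K_c=\F_2(x,y,z)$,
where
\[
 y^2+y=x^3+c,\qquad z^2+z=x^{-5}+c.
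\]
Each $K_c$ has genus $7$ and is a $(\Z/2)^2$-extension of $\F_2(x)$.  For odd
$\ell$ its Tate module is the direct sum of those of the three intermediate
fields.  These fields have Artin--Schreier right sides
\[
 x^3+c,\qquad x^{-5}+c,\qquad x^3+x^{-5}.
\]
The substitutions $x\mapsto x+1$ and $x^{-1}\mapsto x^{-1}+1$ show that the
first two are independent of $c$ up to isomorphism.  So the two wild kernels
are isomorphic, and hence so are the two Milnor rings.

By the Castelnuovo--Severi inequality, $\F_2(x,y)$ is the only subfield of
$K_c$ of genus one and index two.  The extension $K_c/\F_2(x,y)$ ramifies at
two places of degree one when $c=0$, and at one place of degree two when
$c=1$.  The two fields are therefore not isomorphic.

Finally, $W(\F_q(t))=0$.  The ring $\KM(\F_q(t))$ thus has $2^{\aleph_0}$
automorphisms for every $q$, although the field has only finitely many.

\section{Concluding remarks}

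The Milnor ring of an admissible field retains exactly the number $q$ and the
finite group $W(K)$.  Since $|W(K)|\geq(q^{3/2}-1)^{2g}$, it bounds the genus
$g$.  Only finitely many admissible fields can therefore share one Milnor
ring, although there is no uniform bound on their number.

Theorem~\ref{thm:main} covers every curve over $\F_2$, but for $q>2$ it does
not classify the fields for which $P_K(q)$ and $q^2-1$ have a common factor.
Over $\F_2$ we removed a difference of triple cup products by using $2=-1$ in
$\Z/3$.  That step fails at other primes, and one may ask whether such cup
products give further invariants of the Milnor ring.  The negative answer to
the question of Cadoret and Pirutka for curves does not depend on this point.

\end{document}
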